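# Hydrodynamic spectral functions of crystals in arbitrary directions and the properties they determine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the hydrodynamic correlation and spectral functions of a one-component crystal for every direction of the wave vector and every Laue class, with or without vacancies. We prove that their long-wavelength form has a relative error of at most $7qD_{\max}/c_{\min}$ at all times, where $D_{\max}$ is the largest diffusivity and $c_{\min}$ the smallest sound speed. The bound holds across acoustic axes, where a sum of Lorentzian lines can fail, and for arbitrarily slow vacancy diffusion. We then show that the dynamic structure factor alone determines all 21 elastic constants, except for two explicit families of elastic tensors for which this is false. In a perfect crystal, it also determines the 21 viscosities and the thermal tensors. For anisotropic perfect cubic crystals, one wave vector along $[321]$ is enough.

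## I. Introduction

At long wavelengths, the fluctuations of a one-component crystal relax through three pairs of sound modes, a heat mode, and a vacancy mode [1, 2]. These modes produce the resonances of the spectral functions, which thus connect scattering and simulation data to the elastic and transport properties.

Mabillard and Gaspard [3] calculated these functions for perfect cubic crystals along $[100]$, $[110]$, and $[111]$, where the longitudinal and transverse equations decouple. The transverse waves are then absent from the dynamic structure factor, and momentum correlations are needed to extract all the coefficients [4]. Vacancies were included in references [5, 6], for the same three directions. Yerle, Gaspard, and Mabillard [6] anticipated eight resonances once the transverse modes contribute. For general directions, the leading dispersion relations are known [2, 7], and related response functions appear in the theory of Brillouin scattering [8] and in projection-operator theory [9].

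In this paper, we remove the restrictions on direction and lattice symmetry. The exact solution is elementary, but it raises two harder questions.

The first is whether a simple long-wavelength form holds uniformly. Sound speeds coincide on acoustic axes, and vacancies relax far more slowly than the other modes. Neglecting the damping terms that couple distant frequencies is the secular approximation. General bounds on its error grow with time [10], unless the generator is corrected at higher orders [11]. We show that the symmetry of the dissipation gives a bound for all times, with a universal constant.

The second is how much the density fluctuations reveal. The elastic constants follow from sound speeds together with polarizations [12], and they can be measured by diffuse scattering near Bragg peaks [13]. Speeds alone determine generic tensors [14], but there are exceptions [15]. We give a necessary and sufficient condition for the Brillouin lines of the density to determine the elastic tensor, and we extend the determination to the transport coefficients.

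The paper is organized as follows. Section II defines the functions of interest, and section III obtains them from hydrodynamics. Section IV treats the inverse problem. Section V is devoted to perfect cubic crystals, and section VI concludes. The longer proofs are in the appendices.

*Notations.* Repeated Cartesian indices $a,b,c,d$ are summed. We write $\mathbf q=q\mathbf n$ with $\|\mathbf n\|=1$, and $\theta=k_{\rm B}T/m$. The Fourier transform replaces $\boldsymbol\nabla$ by $-{\rm i}\mathbf q$, a tilde denotes the Laplace transform in time, and matrix norms are operator norms.

## II. Correlation and spectral functions

For $N$ atoms of mass $m$ in a volume $V$, with mass density $\hat\rho$ and momentum density $\hat g^a$, we consider

$$
F(\mathbf q,t)=\frac{\langle\delta\hat\rho(\mathbf q,t)\,\delta\hat\rho^*(\mathbf q,0)\rangle_{\rm eq}}{Nm^2},\qquad
C^{ab}(\mathbf q,t)=\frac{\langle\hat g^a(\mathbf q,t)\,\hat g^{b*}(\mathbf q,0)\rangle_{\rm eq}}{Nm^2}.
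\tag{1}
$$

In the theory below they are real and even in time. Their spectral functions are therefore $S(\mathbf q,\omega)=2\,{\rm Re}\,\tilde F(\mathbf q,{\rm i}\omega)$ and $\mathsf J(\mathbf q,\omega)=2\,{\rm Re}\,\tilde{\mathsf C}(\mathbf q,{\rm i}\omega)$. The static structure factor is $S(\mathbf q)=F(\mathbf q,0)$.

As in references [3, 6], fluctuations are assumed to regress according to the linearized hydrodynamic equations. All our results are statements about this theory.

## III. Hydrodynamics of crystals in arbitrary directions

### A. The linearized hydrodynamic equations

Let $\mathbf v$ be the velocity, $\mathbf u$ the displacement, and $u^{ab}$ the strain. Let $y_1$ and $y_2$ be the deviations of the specific entropy and of the vacancy fraction, so that $\delta\rho=-\rho(u^{aa}+y_2)$. The second-order part of the energy per unit mass is

$$
\mathcal E=\frac{v^2}{2}+\frac{B^{abcd}u^{ab}u^{cd}}{2\rho}+\sum_{j}g_j^{ab}u^{ab}y_j+\frac12\sum_{j,l}k_{jl}\,y_jy_l .
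\tag{2}
$$

Here $B$ is the adiabatic stress-strain tensor at fixed vacancy fraction. The equilibrium stress is isotropic, so $B^{abcd}=B^{bacd}=B^{cdab}$. The viscosity tensor $\eta$ has the same symmetries. The conjugate fields are

$$
\delta\sigma^{ab}=\rho\frac{\partial\mathcal E}{\partial u^{ab}},\qquad
\delta T=\frac{\partial\mathcal E}{\partial y_1},\qquad
\phi^{ab}=\delta\sigma^{ab}-\rho\frac{\partial\mathcal E}{\partial y_2}\,\delta^{ab}.
\tag{3}
$$

The equations of motion are [1, 2, 5]

$$
\begin{aligned}
\rho\,\partial_tv^b&=\nabla^a\delta\sigma^{ab}+\eta^{abcd}\nabla^a\nabla^cv^d,\\
\rho T\,\partial_ty_1&=\nabla^a\big(\kappa^{ab}\nabla^b\delta T+\xi^{ab}\nabla^c\phi^{bc}\big),\\
\partial_tu^a&=v^a+j^a,\qquad \partial_ty_2=-\nabla^aj^a,\\
j^a&=\zeta^{ab}\nabla^c\phi^{bc}+T^{-1}\xi^{ba}\nabla^b\delta T .
\end{aligned}
\tag{4}
$$

The tensors $\kappa$, $\zeta$, and $\xi$ describe heat conduction, vacancy transport, and their coupling. The vacancy chemical potential is absorbed into $\phi$, $\kappa$, and $\xi$, as in reference [5]. Transport tensors of rank three are omitted; they vanish in centrosymmetric crystals.

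We set $\mathbf X=(-{\rm i}q\mathbf u,y_1,y_2)$ and introduce the matrices

$$
\Lambda^{bd}=B^{abcd}n^an^c/\rho,\qquad H^{bd}=\eta^{abcd}n^an^c/\rho,\qquad \mathsf G=(g_1\mathbf n,\ g_2\mathbf n).
$$

In Fourier space, equations (4) become

$$
\partial_t\mathbf X=-{\rm i}q\,\mathsf R\mathbf v-q^2\mathsf L\mathsf K\mathbf X,\qquad
\partial_t\mathbf v=-{\rm i}q\,\mathsf R^\top\mathsf K\mathbf X-q^2\mathsf H\mathbf v,
\tag{5}
$$

with $\mathsf R\mathbf v=(\mathbf v,0,0)$ and

$$
\mathsf K=\begin{pmatrix}\Lambda&\mathsf G\\ \mathsf G^\top&\mathsf k\end{pmatrix},\qquad
\mathsf L=\mathsf E^\top\begin{pmatrix}\rho\zeta&\xi^\top\mathbf n/T\\ \mathbf n^\top\xi/T&\mathbf n\cdot\kappa\mathbf n/(\rho T)\end{pmatrix}\mathsf E,\qquad
\mathsf E(\mathbf f,f_1,f_2)=(\mathbf f-f_2\mathbf n,\ f_1).
\tag{6}
$$

We assume stability, $\mathsf K>0$, and the second law, $\mathsf H\ge0$ and $\mathsf L\ge0$.

By equation (2), $\mathbf X$ and $\mathbf v$ are uncorrelated at equal times. Their covariances are $\mathsf K^{-1}$ and $\mathsf 1$, times $Vk_{\rm B}T/\rho$. The density is $\delta\rho=-\rho\,\mathbf d\cdot\mathbf X$ with $\mathbf d=(\mathbf n,0,1)$, and $\mathsf L\mathbf d=0$.

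A *perfect* crystal is obtained by setting $\zeta=\xi=0$ and deleting the component $y_2$ everywhere.

### B. Exact correlation and spectral functions

**Result 1.** *For every $\mathbf q\ne0$,*

$$
\tilde{\mathsf C}=\theta\Big[z+q^2\mathsf H+q^2\mathsf R^\top(z\mathsf K^{-1}+q^2\mathsf L)^{-1}\mathsf R\Big]^{-1},\qquad
\tilde F=\frac{S(\mathbf q)}{z}-\frac{q^2}{z^2}\,\mathbf n\cdot\tilde{\mathsf C}\mathbf n,
\tag{7}
$$

*with $S(\mathbf q)=\theta\,\mathbf d\cdot\mathsf K^{-1}\mathbf d$.*

The first formula follows by eliminating $\tilde{\mathbf X}$ from equations (5) with $\mathbf X(0)=0$.

For the second, $F=\theta\,\mathbf d\cdot\mathbf X(t)$ for the initial data $(\mathbf X,\mathbf v)=(\mathsf K^{-1}\mathbf d,0)$. The time derivative of this solution has the initial data $(0,-{\rm i}q\mathbf n)$, and $\dot F=-{\rm i}q\theta\,\mathbf n\cdot\mathbf v$. Hence $\dot F(0)=0$ and $\ddot F=-q^2\,\mathbf n\cdot\mathsf C\mathbf n$, which gives the formula.

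For a perfect crystal, $k_{11}=T/c_v$. We define the thermoelastic tensor $\beta=g_1/\sqrt{k_{11}}$, the vector $\mathbf b=\beta\mathbf n$, and the diffusivity $D=\mathbf n\cdot\kappa\mathbf n/(\rho c_v)$. Then

$$
\tilde{\mathsf C}=\theta z\Big[z^2+q^2\Big(\Lambda+z\mathsf H-\frac{Dq^2}{z+Dq^2}\,\mathbf b\mathbf b^\top\Big)\Big]^{-1}.
\tag{8}
$$

The isothermal stress-strain tensor is $B-\rho\,\beta\otimes\beta$.

### C. Uniform long-wavelength approximation

Let $\ell$ be the lower right $2\times2$ block of $\mathsf L$, and let $\mathbf i_2=(0,1)$. We define

$$
\begin{aligned}
&\mathsf c=\Lambda^{1/2},\qquad \mathsf N=\mathsf R^\top\mathsf K\mathsf L\mathsf K\mathsf R,\qquad \Gamma=\tfrac12\big(\mathsf H+\mathsf c^{-1}\mathsf N\mathsf c^{-1}\big),\\
&\Sigma=\mathsf k-\mathsf G^\top\Lambda^{-1}\mathsf G,\qquad \chi=\Sigma^{1/2}\ell\,\Sigma^{1/2},\qquad \mathbf a=\Sigma^{-1/2}\big(\mathbf i_2-\mathsf G^\top\Lambda^{-1}\mathbf n\big).
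\end{aligned}
\tag{9}
$$

For a perfect crystal, $\mathbf i_2$ is dropped, and $\Sigma$, $\chi$, and $\mathbf a$ are scalars. The matrices $\mathsf c$ and $\Gamma$ do not commute in general. We keep them in a single exponential:

$$
\begin{aligned}
\bar F(\mathbf q,t)&=\theta\,{\rm Re}\Big[\mathbf n\cdot\mathsf c^{-1}{\rm e}^{({\rm i}q\mathsf c-q^2\Gamma)|t|}\mathsf c^{-1}\mathbf n\Big]+\theta\,\mathbf a\cdot{\rm e}^{-q^2\chi|t|}\mathbf a,\\
\bar{\mathsf C}(\mathbf q,t)&=\theta\,{\rm Re}\ {\rm e}^{({\rm i}q\mathsf c-q^2\Gamma)|t|}.
\end{aligned}
\tag{10}
$$

**Result 2.** *Let $c_{\min}$ be the smallest eigenvalue of $\mathsf c$, let $D_{\max}$ be the largest among the eigenvalues of $\mathsf H$ and $\mathsf L\mathsf K$, and let $\varepsilon=qD_{\max}/c_{\min}$. For all $\mathbf q\neq0$ and all $t$,*

$$
|F-\bar F|\le7\varepsilon\,S(\mathbf q),\qquad \|\mathsf C-\bar{\mathsf C}\|\le7\varepsilon\,\theta .
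\tag{11}
$$

*For $\varepsilon\le1/2$, the spectral function $\bar S$ of $\bar F$ satisfies*

$$
\int|S(\mathbf q,\omega)-\bar S(\mathbf q,\omega)|\,{\rm d}\omega\le A_0\,\varepsilon\ln(1/\varepsilon)\,S(\mathbf q),
\tag{12}
$$

*where $A_0$ is a numerical constant.*

The proof is in appendix A. It needs no lower bound on any damping rate or on the differences between sound speeds. It thus covers the whole decay of the vacancy mode, however slow.

The order $\varepsilon$ in equation (11) is optimal. Indeed, the exact transverse function of reference [3] along $[100]$ differs from $\bar C_{\rm t}$ by $\theta\Gamma_{\rm t}q/c_{\rm t}+O(q^2)$ in magnitude at $t=\pi/(2c_{\rm t}q)$.

### D. Dispersion relations and resonances

Let $c_\sigma$ and $\mathbf e_\sigma$ be the eigenvalues and orthonormal eigenvectors of $\mathsf c$. We write $n_\sigma=\mathbf n\cdot\mathbf e_\sigma$ and $\Gamma_{\sigma\tau}=\mathbf e_\sigma\cdot\Gamma\mathbf e_\tau$, and similarly for other matrices. Let $\chi_j$ be the eigenvalues of $\chi$, and $a_j$ the components of $\mathbf a$ in its eigenbasis.

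Suppose that the speeds are grouped into clusters separated from each other and from zero by at least $\Delta c$. The elements of $\Gamma$ between different clusters may then be dropped in equation (10). The bounds (11) still hold, with $7\varepsilon$ replaced by $9qD_{\max}/\Delta c$ (appendix A). For three distinct speeds, this gives

$$
F_{\rm L}=\theta\sum_{\sigma=1}^3\frac{n_\sigma^2}{c_\sigma^2}\cos(c_\sigma qt)\,{\rm e}^{-\Gamma_{\sigma\sigma}q^2|t|}+\theta\sum_{j=1}^2a_j^2\,{\rm e}^{-\chi_jq^2|t|}.
\tag{13}
$$

Its spectrum is a sum of Lorentzian lines with the dispersion relations $\omega=\pm c_\sigma q+{\rm i}\Gamma_{\sigma\sigma}q^2$ and $\omega={\rm i}\chi_jq^2$. There are eight distinct lines of nonzero weight if and only if $\det(\mathbf n,\Lambda\mathbf n,\Lambda^2\mathbf n)\ne0$ and $\det(\mathbf a,\chi\mathbf a)\ne0$. This makes precise the expectation of reference [6].

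The asymmetry of the lines follows by expanding equation (7) at $z=qx$. With $\mathsf A=(x^2+\Lambda)^{-1}$,

$$
q\tilde F(\mathbf q,qx)=\frac{S(\mathbf q)-\theta\,\mathbf n\cdot\mathsf A\mathbf n}{x}+\theta q\ \mathbf n\cdot\mathsf A\Big(\mathsf H-\frac{\mathsf N}{x^2}\Big)\mathsf A\mathbf n+O(q^2).
\tag{14}
$$

Taking residues at $x=\pm{\rm i}c_\sigma$ adds the terms $\theta q\,\alpha_\sigma\sin(c_\sigma q|t|)\,{\rm e}^{-\Gamma_{\sigma\sigma}q^2|t|}$ to equation (13), where

$$
\alpha_\sigma=\frac{n_\sigma^2(3\Gamma_{\sigma\sigma}-H_{\sigma\sigma})}{c_\sigma^3}+\frac{2n_\sigma}{c_\sigma}\sum_{\tau\ne\sigma}n_\tau\,\frac{H_{\sigma\tau}+N_{\sigma\tau}/c_\sigma^2}{c_\tau^2-c_\sigma^2}.
\tag{15}
$$

For a purely longitudinal wave, this reduces to the term found in reference [3].

### E. Acoustic axes

Equation (13) cannot replace equation (10) uniformly in direction. Suppose that exactly two speeds equal $c_0$ at $\mathbf n_0$, and let $\Pi$ project onto their polarization plane. We assume that the axis is conical, meaning that the traceless part of $\Pi\Lambda(\mathbf n)\Pi$ has a differential of rank two at $\mathbf n_0$. An example is $\mathbf n_0=\mathbf e_z$ for a diagonal Voigt matrix with $B_{33}=B_{55}\ne B_{44}$, completed by a small $B_{56}\ne0$.

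*If $\Pi\mathbf n_0\ne0$ and $\Pi\Gamma\Pi$ is not a multiple of $\Pi$, then $\liminf_{q\to0}\sup_{\mathbf n,t}|F-F_{\rm L}|>0$.*

To see this, we let $\mathbf n\to\mathbf n_0$ at fixed $q$. By degenerate perturbation theory, every orthonormal basis of the plane is a limit of the two polarizations. The corresponding terms of $F_{\rm L}$ tend to $\cos(c_0qt)\,\varphi(q^2|t|)$, where $\varphi$ depends on the basis. It is a single exponential if a basis vector is parallel to $\Pi\mathbf n_0$, and a sum of two different exponentials for a generic basis.

All other terms of $F_{\rm L}$ are continuous at $\mathbf n_0$, and so is $F$. For two such limits $\varphi_1\ne\varphi_2$, the lower limit of the error is therefore at least $\frac12\sup|\varphi_1-\varphi_2|$.

The correct description keeps the two speeds in one cluster. Writing the corresponding $2\times2$ block of ${\rm i}q\mathsf c-q^2\Gamma$ as $\lambda+\mathsf Z$ with $\mathsf Z$ traceless, we have

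$$
{\rm e}^{(\lambda+\mathsf Z)t}={\rm e}^{\lambda t}\Big(\cosh\delta t+\mathsf Z\,\frac{\sinh\delta t}{\delta}\Big),\qquad
\delta^2=\tfrac14\big[{\rm i}q(c_1-c_2)-q^2(\Gamma_{11}-\Gamma_{22})\big]^2+q^4\Gamma_{12}^2 .
\tag{16}
$$

Where $\delta=0$ and $\mathsf Z\ne0$, the propagator contains a term $t\,{\rm e}^{\lambda t}$, so its spectrum has a double pole. These directions are the singular axes known in the acoustics of absorbing crystals [16].

## IV. Properties determined by the density fluctuations

We call an elastic tensor *exceptional* in either of two cases:

1. It is transversely isotropic, that is, invariant under all rotations about some axis.
2. The longitudinal modulus $\mathbf n\cdot\Lambda\mathbf n$ is independent of $\mathbf n$.

The second family consists of the media, going back to Green, that carry a purely longitudinal wave in every direction (see reference [17]).

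**Result 3.** *Consider two crystals with the same $\rho$, $T$, and $m$. Suppose that they have the same $S(\mathbf q,\omega)$ for all $\omega$ and all $\mathbf q$ in a nonempty open set, and that the elastic tensor of the first is not exceptional.*

*(a) They have the same tensor $B$.*

*(b) If both are perfect with $\kappa>0$, they have the same $\eta$ and, up to a global sign, the same $\beta$. If $\beta\ne0$, they also have the same $\kappa/c_v$.*

*(c) If both are cubic with common axes, with vacancies allowed, they have the same $\eta$ and $\zeta$.*

*Conversely, every exceptional tensor belongs to a crystal whose $S(\mathbf q,\omega)$ is shared, for all $\mathbf q$ and $\omega$, by a crystal with a different elastic tensor.*

The proof is in appendix B. Part (b) recovers $21+21+6+6=54$ coefficients of a triclinic crystal from one scalar function, including both the adiabatic and the isothermal elastic constants.

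Only the long-wavelength line parameters are used. Part (a) needs the positions and weights of the Brillouin lines. Parts (b) and (c) also use their widths and asymmetries, and the central peaks.

The result does not require all three sound branches to be visible. This matters because some orthotropic solids carry a purely transverse wave, which has no weight in the density, in every direction [17].

## V. Perfect cubic crystals

### A. The dynamic structure factor in any direction

We now use the coefficients of reference [3]: the isothermal constants $B^T_{11},B^T_{12},B^T_{44}$, the bulk modulus $B_T=(B^T_{11}+2B^T_{12})/3$, the specific heat ratio $\gamma$, and the thermal diffusivity $D_T$. In equation (8), $D=\gamma D_T$ and $\mathbf b\mathbf b^\top=(\gamma-1)B_T\,\mathbf n\mathbf n^\top/\rho$.

Let $\mathsf T={\rm diag}(n_x^2,n_y^2,n_z^2)$ and $\Delta_B=B^T_{11}-B^T_{12}-2B^T_{44}$, and define $\Delta_\eta$ likewise. Then

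$$
\begin{aligned}
\rho(\Lambda-\mathbf b\mathbf b^\top)&=B^T_{44}+(B^T_{12}+B^T_{44})\,\mathbf n\mathbf n^\top+\Delta_B\mathsf T,\\
\rho\mathsf H&=\eta_{44}+(\eta_{12}+\eta_{44})\,\mathbf n\mathbf n^\top+\Delta_\eta\mathsf T.
\end{aligned}
\tag{17}
$$

These matrices need not commute, but their transverse blocks always do. We choose an orthonormal basis $\mathbf t_1,\mathbf t_2$ of the plane perpendicular to $\mathbf n$ that diagonalizes the transverse block of $\mathsf T$, and we set

$$
\nu_0=\mathbf n\cdot\mathsf T\mathbf n,\qquad \nu_k=\mathbf t_k\cdot\mathsf T\mathbf t_k,\qquad w_k=(\mathbf t_k\cdot\mathsf T\mathbf n)^2 .
$$

These numbers depend only on the direction. The effective coefficients are

$$
B^T_{\rm l}=B^T_{12}+2B^T_{44}+\nu_0\Delta_B,\qquad B^T_{{\rm t}_k}=B^T_{44}+\nu_k\Delta_B,
\tag{18}
$$

with the same expressions for $\eta_{\rm l}$ and $\eta_{{\rm t}_k}$. Eliminating the two transverse components from equation (8) gives $\mathbf n\cdot\tilde{\mathsf C}\mathbf n=\theta z/Y(z)$. Hence

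$$
S(\mathbf q,\omega)=-\frac{2\theta q^2}{\omega}\,{\rm Im}\frac1{Y({\rm i}\omega)},
\tag{19}
$$

$$
Y(z)=z^2+\frac{q^2}{\rho}\Big[B^T_{\rm l}+z\eta_{\rm l}+\frac{(\gamma-1)B_T\,z}{z+\gamma D_Tq^2}\Big]-\frac{q^4}{\rho^2}\sum_{k=1}^2\frac{w_k\,(\Delta_B+z\Delta_\eta)^2}{z^2+q^2(B^T_{{\rm t}_k}+z\eta_{{\rm t}_k})/\rho}.
\tag{20}
$$

Along $[100]$, $[110]$, and $[111]$, both $w_k$ vanish and the formula of reference [3] is recovered.

### B. Seven modes from a single wave vector

We assume $\Delta_B\ne0$, $\gamma>1$, and $D_T>0$. The number of Brillouin doublets of nonzero weight is the dimension of the span of $\mathbf n,\Lambda\mathbf n,\Lambda^2\mathbf n$. By equation (17), this is the span of $\mathbf n,\mathsf T\mathbf n,\mathsf T^2\mathbf n$. Its dimension is the number of distinct nonzero values among $n_x^2,n_y^2,n_z^2$.

Including the Rayleigh peak, the long-wavelength spectrum thus has:

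- three resonances along $[100]$, $[110]$, $[111]$, and equivalent axes;
- five resonances elsewhere in the planes $\{100\}$ and $\{110\}$;
- seven resonances in every other direction.

In the last case, $\nu_1\ne\nu_2$ and $w_1w_2\ne0$, since otherwise $\mathsf T$ would have an eigenvector perpendicular to $\mathbf n$.

**Result 4.** *Let $\mathbf n$ lie outside these planes, with $w_1\ne w_2$, and let $q^2\eta_{{\rm t}_k}^2<4\rho B^T_{{\rm t}_k}$ for $k=1,2$. Then $S(\mathbf q,\omega)$ at this single wave vector determines $B^T_{11}$, $B^T_{12}$, $B^T_{44}$, $\eta_{11}$, $\eta_{12}$, $\eta_{44}$, $\gamma$, and $D_T$. The direction $[321]$ qualifies.*

Indeed, $S(\mathbf q,\omega)$ determines $Y$ through equation (7). The two quadratic denominators in equation (20) are different and have nonreal roots, where their numerators do not vanish. The nonreal poles of $Y$ therefore fix the two denominators up to their order.

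Exchanging the denominators would reverse the signs of $\Delta_B$ and $\Delta_\eta$, and equality of the residues would then require $w_1=w_2$. So the order is fixed, and equation (18) gives $B^T_{44}$, $\eta_{44}$, $\Delta_B$, and $\Delta_\eta$. The real pole and its residue give $\gamma D_T$ and $(\gamma-1)B_T$. The remaining polynomial gives $B^T_{\rm l}$ and $\eta_{\rm l}$, and all eight coefficients follow.

For $[321]$, we have $\nu_0=1/2$, so that $(\nu_1+\nu_2)/2=1/4$. The vector $\mathsf T\mathbf n-\nu_0\mathbf n$ is parallel to $(1,-1,-1)$, so that $(w_1\nu_1+w_2\nu_2)/(w_1+w_2)=1/3$. Hence $w_1\ne w_2$.

### C. The hard-sphere crystal

At the reduced density $1.037$, reference [3] reports the speeds $11.86$ and $5.64$ along $[100]$, and the slower transverse speed $3.73$ along $[110]$. Along $[210]$, we have $\nu_0=17/25$, $\nu_1=8/25$, $w_1=(6/25)^2$, and $w_2=0$. The coupled block of $\Lambda$ then has the diagonal elements $152.1$ and $20.4$, and an off-diagonal element of magnitude $8.6$.

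Equation (13) therefore predicts a second Brillouin doublet at the speed $4.4$, in addition to the main one at $12.4$, with about 3% of its weight. This is an arithmetic consequence of the published values and has not been compared with a simulation.

## VI. Conclusion and perspectives

We have extended the hydrodynamic spectral functions of references [3, 6] to all directions and all Laue classes. The long-wavelength form (10) is accurate uniformly in time, in direction, and in the vacancy mobility. Away from the special directions, the density fluctuations contain enough information to recover the elastic and transport properties of a perfect crystal, outside two explicit families.

These results have limits. The bound (11) is a worst-case estimate and is informative only at wave numbers well below those simulated in reference [3]. Long-time tails lie outside the linear theory. Results 3 and 4 establish uniqueness but give no estimate of the sensitivity to noise. The recovery of the transport coefficients also remains open for noncubic crystals with vacancies.

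## Appendix A: Proof of the uniform approximation

### 1. Normal form

Let

$$
\mathsf Q=\begin{pmatrix}\mathsf c&\mathsf c^{-1}\mathsf G\\0&\Sigma^{1/2}\end{pmatrix},\qquad (\boldsymbol\pi,\mathbf h)=\mathsf Q\mathbf X,\qquad \boldsymbol\psi_\pm=\frac{\boldsymbol\pi\mp\mathbf v}{\sqrt2}.
$$

Since $\mathsf Q^\top\mathsf Q=\mathsf K$, the vector $\boldsymbol\psi=(\boldsymbol\psi_+,\mathbf h,\boldsymbol\psi_-)$ has a covariance proportional to the identity. Equations (5) become

$$
\partial_t\boldsymbol\psi=({\rm i}\Omega-\mathcal D)\boldsymbol\psi,\qquad \Omega=q\,{\rm diag}(\mathsf c,0,-\mathsf c).
\tag{A1}
$$

The matrix $\mathcal D$ is orthogonally equivalent to $q^2\,{\rm diag}(\mathsf Q\mathsf L\mathsf Q^\top,\mathsf H)$, so that $0\le\mathcal D\le q^2D_{\max}$. The first block row of $\mathsf Q$ is $\mathsf c^{-1}\mathsf R^\top\mathsf K$. Therefore the diagonal blocks of $\mathcal D$ are $q^2\Gamma$, $q^2\chi$, and $q^2\Gamma$.

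With $\mathsf U={\rm e}^{({\rm i}\Omega-\mathcal D)t}$, we have for $t\geq0$

$$
F=\theta\,\mathbf p\cdot\mathsf U\mathbf p,\qquad \mathbf p=\big(\mathsf c^{-1}\mathbf n/\sqrt2,\ \mathbf a,\ \mathsf c^{-1}\mathbf n/\sqrt2\big),\qquad \theta\|\mathbf p\|^2=S(\mathbf q).
\tag{A2}
$$

Likewise, $\mathsf C/\theta$ is the compression of $\mathsf U$ to the velocity subspace. Equations (10) result from keeping only the diagonal blocks of $\mathcal D$.

### 2. A bound for all times

**Lemma A.** *Let $\Omega=\oplus_j\Omega_j$ be Hermitian. Suppose that the spectra of the blocks lie in ordered intervals $I_j$, consecutive ones being at least $\Delta$ apart. Let $0\le\mathcal D\le\mu$, and let $\bar{\mathsf U}$ be the propagator with $\mathcal D$ replaced by its block-diagonal part. For all $t\ge0$,*

$$
\|\mathsf U_{jk}\|\le\frac{\mu}{|j-k|\Delta}\quad(j\ne k),\qquad \|\mathsf U_{jj}-\bar{\mathsf U}_{jj}\|\le\frac{5\mu}{\Delta}.
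\tag{A3}
$$

*Off-diagonal blocks.* The contraction $\mathsf U$ commutes with its generator. Hence ${\rm i}[\Omega,\mathsf U]=[\mathcal D-\mu/2,\mathsf U]$, whose norm is at most $\mu$. We now use a standard estimate for Sylvester's equation [18]. Let $\mathbf x,\mathbf x'$ be unit left and right singular vectors of $\mathsf U_{jk}$ for its largest singular value. Then

$$
\mu\ge\big|\mathbf x^\dagger(\Omega_j\mathsf U_{jk}-\mathsf U_{jk}\Omega_k)\mathbf x'\big|=\|\mathsf U_{jk}\|\,\big|\mathbf x^\dagger\Omega_j\mathbf x-\mathbf x'^\dagger\Omega_k\mathbf x'\big|\ge\|\mathsf U_{jk}\|\,|j-k|\Delta .
$$

*Diagonal blocks.* By continuity at fixed $t$, we may assume $\mathcal D>0$. Let $\mathsf W=\mathcal D^{1/2}$, with block rows $\mathsf W_j$, and define

$$
\Phi=({\rm i}\omega-{\rm i}\Omega+\mathcal D)^{-1}\mathsf W,\qquad \bar\Phi_j=({\rm i}\omega-{\rm i}\Omega_j+\mathcal D_{jj})^{-1}\mathsf W_j .
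$$

We extend the propagators by $\mathsf U(-t)=\mathsf U(t)^\dagger$. The Fourier transform of $\mathsf U$ is the sum of the resolvent and its adjoint, which equals $2\Phi\Phi^\dagger$. If $\Phi_j$ denotes the block rows of $\Phi$, it follows that

$$
\mathsf U_{jk}=\int{\rm e}^{{\rm i}\omega t}\,\Phi_j\Phi_k^\dagger\,\frac{{\rm d}\omega}{\pi},\qquad
\bar{\mathsf U}_{jj}=\int{\rm e}^{{\rm i}\omega t}\,\bar\Phi_j\bar\Phi_j^\dagger\,\frac{{\rm d}\omega}{\pi}.
\tag{A4}
$$

At $t=0$, we get the sum rules $\int\|\Phi_j^\dagger\mathbf x\|^2{\rm d}\omega=\int\|\bar\Phi_j^\dagger\mathbf x\|^2{\rm d}\omega=\pi$ for every unit vector $\mathbf x$.

For $\omega$ outside the spectrum of $\Omega$, let $\mathsf r_j=({\rm i}\omega-{\rm i}\Omega_j)^{-1}$, $\mathsf V_j=\mathsf W_j^\dagger\mathsf r_j\mathsf W_j$, and $\mathsf V=\sum_j\mathsf V_j$. Direct multiplication gives

$$
\Phi_j=\mathsf r_j\mathsf W_j(1+\mathsf V)^{-1},\qquad \bar\Phi_j=\mathsf r_j\mathsf W_j(1+\mathsf V_j)^{-1},
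\tag{A5}
$$

and therefore

$$
\Phi_j-\bar\Phi_j=-\bar\Phi_j\,(\mathsf V-\mathsf V_j)(1+\mathsf V)^{-1}.
\tag{A6}
$$

Both $\mathsf V$ and $\mathsf V_j$ are anti-Hermitian, so the inverses of $1+\mathsf V$ and $1+\mathsf V_j$ have norms at most one. We split the frequency axis into two regions.

Within $\Delta/3$ of $I_j$, the other intervals are at least $2\Delta/3$ away, so $\|\mathsf V-\mathsf V_j\|\le3\mu/(2\Delta)$. We write

$$
\Phi_j\Phi_j^\dagger-\bar\Phi_j\bar\Phi_j^\dagger=(\Phi_j-\bar\Phi_j)\Phi_j^\dagger+\bar\Phi_j(\Phi_j-\bar\Phi_j)^\dagger
$$

and take its matrix element between two unit vectors. By equation (A6), the Cauchy–Schwarz inequality, and the sum rules, the integral of its modulus with the measure ${\rm d}\omega/\pi$ is at most $3\mu/\Delta$.

At a distance $s>\Delta/3$ from $I_j$, equation (A5) shows that both $\Phi_j\Phi_j^\dagger$ and $\bar\Phi_j\bar\Phi_j^\dagger$ lie between $0$ and $\mu/s^2$. This region contributes at most $6\mu/(\pi\Delta)$. Since $3+6/\pi<5$, the lemma is proved.

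### 3. Consequences

The norm of $\mathsf U-\bar{\mathsf U}$ is at most the largest row sum of the symmetric array of bounds (A3). With three blocks, $\mu=q^2D_{\max}$, and $\Delta=qc_{\min}$, this sum is $7\varepsilon$, which proves equation (11). With at most seven blocks, its coefficient is at most $5+2(1+\frac12+\frac13)<9$, which proves the bound of section III D.

For equation (12), the diagonal blocks have already been bounded in the integral norm. Consider $j\ne k$, and let $s_j(\omega)$ be the distance to the spectrum of $\Omega_j$. By symmetry, it suffices to treat the region $s_j\le s_k$. There,

$$
\|\Phi_j\|\le\frac{\sqrt\mu}{s_j},\qquad \|\Phi_k\|\le\frac{\sqrt\mu}{\max(\Delta/2,s_j)} .
$$

Each block has at most three eigenvalues, so the set $s_j\le\mu$ has a measure of at most $6\mu$. It contributes $O(\mu/\Delta)$ by the Cauchy–Schwarz inequality and the sum rule. The remainder is at most

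$$
\frac6\pi\int_\mu^\infty\frac{\mu\,{\rm d}s}{s\max(\Delta/2,s)}=O\big(\varepsilon\ln(1/\varepsilon)\big).
$$

This proves equation (12). If there are undamped modes, the bound passes to the limit as a bound on the total variation of the spectral measures.

## Appendix B: Proof of the uniqueness result

### 1. A rigidity property of the longitudinal response

We first recall the decomposition of elastic tensors [19]. The quartic form $P(\mathbf q)=B^{abcd}q^aq^bq^cq^d/\rho$ is equivalent to the totally symmetric part of $B$, which has 15 components.

The tensors with $P=0$ thus form a space of dimension six. They are $-\rho(\epsilon^{aci}\epsilon^{bdj}+\epsilon^{adi}\epsilon^{bcj})M^{ij}$, summed over $i,j$, with $\mathsf M$ symmetric. Their acoustic matrices $\Xi(\mathbf n)$, defined in the same way as $\Lambda$, satisfy

$$
\mathbf x\cdot\Xi\,\mathbf x'=(\mathbf n\times\mathbf x)\cdot\mathsf M(\mathbf n\times\mathbf x').
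\tag{B1}
$$

We denote by $\mathsf M_B$ the matrix associated in this way with $B$ minus its totally symmetric part.

**Lemma B.** *Let $B$ be nonexceptional. Let $\Xi$ be the acoustic matrix of any tensor with the index symmetries of $B$, and set $h_\tau=\mathbf n\cdot(s+\Lambda+\tau\Xi)^{-1}\mathbf n$. If either $h_1=h_0$ or $\partial_\tau h_\tau|_{\tau=0}=0$ for all $\mathbf n$ and all large $s$, then that tensor is zero.*

*Step 1: moments.* The expansion of $h_\tau$ in $1/s$ contains the moments $\mathbf n\cdot(\Lambda+\tau\Xi)^k\mathbf n$. Under either hypothesis, the case $k=1$ gives $\mathbf n\cdot\Xi\mathbf n=0$. Thus $\Xi$ has the form (B1), and $\Xi\mathbf n=0$.

The moment with $k=3$ is then $\mathbf n\cdot\Lambda^3\mathbf n+\tau\,\mathbf f\cdot\mathsf M\mathbf f$, where

$$
\mathbf f=\mathbf n\times\Lambda\mathbf n=\tfrac14\,\mathbf n\times\boldsymbol\nabla P .
$$

Therefore $\mathbf f\cdot\mathsf M\mathbf f=0$ on the unit sphere. We suppose that $\mathsf M\ne0$ and derive a contradiction.

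*Step 2: $P$ is axisymmetric.* Since $P$ is not constant on the sphere, Sard's theorem provides a regular level curve. A component of this curve is a periodic orbit of $\dot{\mathbf n}=\mathbf f$. Along it, $\mathbf f\ne0$ and $\oint\mathbf f\,{\rm d}t=0$.

Suppose that the quadratic form of $\mathsf M$ is not a product of two real linear forms. Its set of nonzero null vectors is then empty, a line without the origin, or a double cone without its vertex. Each connected component of this set lies in an open half-space, which is incompatible with $\oint\mathbf f\,{\rm d}t=0$.

The form therefore factorizes, and $(\mathbf e\cdot\mathbf f)(\mathbf e'\cdot\mathbf f)=0$ for some unit vectors $\mathbf e,\mathbf e'$. Both factors extend to homogeneous polynomials, so one vanishes identically, say $\mathbf e\cdot\mathbf f$. This means that $P$ is invariant under the rotations about $\mathbf e$.

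*Step 3: the axisymmetric case.* We take polar angles $(\vartheta,\varphi)$ about $\mathbf e$ and label the basis $(\mathbf n,\mathbf e_\vartheta,\mathbf e_\varphi)$ by $1,2,3$. Since $\Lambda\mathbf n=\boldsymbol\nabla P/4$, we have $\Lambda_{13}=0$ and $\Lambda_{12}=\partial_\vartheta P/4$, which is nonzero almost everywhere. Moreover $\mathbf f=\Lambda_{12}\mathbf e_\varphi$, so step 1 gives $\Xi_{22}=\mathbf e_\varphi\cdot\mathsf M\mathbf e_\varphi=0$.

The totally symmetric part of $B$ is invariant under the reflections in planes containing $\mathbf e$, so it does not contribute to $\Lambda_{23}$. Hence $\Lambda_{23}=-\mathbf e_\varphi\cdot\mathsf M_B\mathbf e_\vartheta$. If this vanished identically, every vector perpendicular to $\mathbf e$ would be an eigenvector of $\mathsf M_B$, and $B$ would be transversely isotropic. By analyticity, $\Lambda_{23}\ne0$ almost everywhere.

The matrix $\Lambda+\tau\Xi$ is tridiagonal, so

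$$
\frac1{h_\tau}=s+\Lambda_{11}-\Lambda_{12}^2\left[s+\Lambda_{22}-\frac{(\Lambda_{23}+\tau\Xi_{23})^2}{s+\Lambda_{33}+\tau\Xi_{33}}\right]^{-1}.
\tag{B2}
$$

Consider a direction with $\Lambda_{12}\Lambda_{23}\ne0$. If $h_1=h_0$, the inner fraction has the same pole for $\tau=0$ and $\tau=1$. If $\partial_\tau h_\tau|_{\tau=0}=0$, the double pole in the derivative of that fraction must vanish. In both cases, $\Xi_{33}=\mathbf e_\vartheta\cdot\mathsf M\mathbf e_\vartheta=0$.

This holds for almost every direction, and $\mathbf e_\vartheta$ sweeps a hemisphere. Thus $\mathsf M=0$, which is the contradiction. The lemma is proved.

### 2. Proof of Result 3

The function $\tilde F$ is rational in $z$ and the components of $\mathbf q$, because equations (2)–(4) have polynomial coefficients in Fourier space. Equality on an open set therefore extends to all $\mathbf q\ne0$.

The two crystals then share both terms of equation (14). By Result 2, they also share

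$$
\lim_{q\to0}q^2\tilde F(\mathbf q,q^2x)=\theta\,\mathbf a\cdot(x+\chi)^{-1}\mathbf a\qquad(x>0).
\tag{B3}
$$

Primes will refer to the second crystal.

*Part (a).* The leading term of equation (14) gives $h_1=h_0$ for $\Xi=\Lambda'-\Lambda$. By lemma B, $B'=B$.

We also note that $\mathsf N'=\mathsf N$ implies $\eta'=\eta$. Indeed, the next term of equation (14) then gives $\mathbf n\cdot\mathsf A(\mathsf H'-\mathsf H)\mathsf A\mathbf n=0$, which is the second hypothesis of lemma B. For the viscosities, it thus suffices to determine $\mathsf N$.

*Part (b).* Let $r_1=\mathbf n\cdot\Lambda^{-1}\mathbf b$ and $r_2=\mathbf b\cdot\Lambda^{-1}\mathbf b$. For a perfect crystal, equations (9) give

$$
a^2=\frac{r_1^2}{1-r_2},\qquad \chi=D(1-r_2),\qquad \mathsf N=D\,\mathbf b\mathbf b^\top .
$$

The linear map $\beta\mapsto r_1(\cdot)$ is injective. Indeed, if $\beta\mathbf n=\lambda\mathbf n$ with $\lambda\ne0$, then $r_1=\lambda\,\mathbf n\cdot\Lambda^{-1}\mathbf n\ne0$. Thus $\beta=0$ implies $\beta'=0$ and $\mathsf N=\mathsf N'=0$.

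If $\beta\ne0$, equation (B3) gives

$$
Dr_1^2=D'r_1'^2,\qquad D(1-r_2)=D'(1-r_2').
\tag{B4}
$$

We extend $D$ and $D'$ to quadratic forms in $\mathbf q$, and $r_1$ and $r_1'$ to rational functions of degree zero. The first identity says that $D/D'$ is the square of a rational function.

Positive definite ternary quadratic forms are irreducible over the reals. By unique factorization, $D=\lambda^2D'$ for a constant $\lambda$, whose sign we choose so that $r_1'=\lambda r_1$. Injectivity gives $\beta'=\lambda\beta$. The second identity becomes $\lambda^2(1-r_2)=1-\lambda^2r_2$, so $\lambda^2=1$.

Hence $\beta'=\pm\beta$, $D'=D$, and $\mathsf N'=\mathsf N$.

*Part (c).* For a cubic crystal, $\mathsf G=\mathbf n\mathbf g^\top$, where $\mathbf g\in\mathbb R^2$ and $\ell$ are independent of direction. With $r_0=\mathbf n\cdot\Lambda^{-1}\mathbf n$, equations (6) and (9) give

$$
\begin{aligned}
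\mathbf a\cdot\chi\mathbf a&=\ell_{22}-2(\mathbf i_2\cdot\ell\mathbf g)\,r_0+(\mathbf g\cdot\ell\mathbf g)\,r_0^2,\\
\mathsf N&=\ell_{22}\Lambda^2-(\mathbf i_2\cdot\ell\mathbf g)(\Lambda\mathbf n\mathbf n^\top+\mathbf n\mathbf n^\top\Lambda)+(\mathbf g\cdot\ell\mathbf g)\,\mathbf n\mathbf n^\top .
\end{aligned}
\tag{B5}
$$

The first line is known from the expansion of equation (B3) at large $x$, and $r_0$ is known from part (a). Since $B$ is not isotropic, $r_0$ takes three different values along $[100]$, $[110]$, and $[111]$. The three coefficients are thus determined, and with them $\mathsf N$ and $\zeta=\ell_{22}/\rho$.

*The converse.* We take a perfect crystal with the given exceptional $B$ and with isotropic $\beta$, $\kappa$, and $\eta$.

If $P$ is constant on the sphere, $\mathbf n$ is an eigenvector of every matrix in equation (8). Adding to $B$ any small tensor of the form (B1) leaves its eigenvalue unchanged.

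If $B$ is transversely isotropic about $\mathbf e$, then $\mathbf e_\varphi$ is an eigenvector of all these matrices. Adding a small tensor (B1) with $\mathsf M\propto\mathbf e\mathbf e^\top$ changes only its eigenvalue, and $\mathbf e_\varphi$ is perpendicular to $\mathbf n$.

In both cases, $S(\mathbf q)$ and $\mathbf n\cdot\tilde{\mathsf C}\mathbf n$ are unchanged, and so is $S(\mathbf q,\omega)$. This completes the proof.
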